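\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\textbf{Dimension-free total variation bounds\\ via Stein's method}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ernst and Swan bound the total variation distance between two univariate laws by comparing their Stein operators. We extend this comparison to $\R^d$, with constants that do not depend on $d$. For a Gaussian target, a random vector with Stein discrepancy $S$ is within $1.089\,S$ in total variation and within $\sqrt3\,S$ in Hellinger distance. No density, ellipticity or Fisher information is assumed. As $S\to0$ the first constant improves to $1/2$, which is optimal, whereas the global constant $1$ fails for $d\ge2$. If the discrepancy is measured in $L^1$, as on the line, a logarithm appears and we show that it is necessary. One application is a fourth moment theorem in total variation that is uniform in the dimension and in the orders of the chaoses.
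\end{abstract}

\section{Introduction}

Let $X_n$ and $X_\infty$ be random vectors in $\R^d$, the law of $X_\infty$ being a known target. We are concerned with two strong measures of their proximity:
\begin{itemize}
\item Total variation distance: $\TV(X_n,X_\infty)=\sup_B|\mathbb P(X_n\in B)-\mathbb P(X_\infty\in B)|$.
\item Hellinger distance: $\Hel(X_n,X_\infty)^2=\int(\sqrt{p_n}-\sqrt{p_\infty})^2$, where the densities are taken with respect to any dominating measure.
\end{itemize}
A matrix field $\tau$ is a \emph{Stein kernel} of a centred vector $X$ if
\[
\E[X\cdot g(X)]=\E\langle\tau(X),\nabla g(X)\rangle\qquad\text{for all }g\in C^1_c(\R^d;\R^d).
\]
Matrices always carry the Hilbert--Schmidt product and norm. The standard Gaussian vector $Z$ has kernel $I$, and $S=(\E|\tau(X)-I|^2)^{1/2}$ is the associated \emph{Stein discrepancy}. On the line, kernels are known to control total variation.

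\begin{exm}[Gaussian target, $d=1$; \cite{CPU,NP}]
$\TV(X,Z)\le2\,\E|\tau(X)-1|$.
\end{exm}

\begin{exm}[Arbitrary target, $d=1$; \cite{ES}]
Ernst and Swan represent $\E h(X_n)-\E h(X_\infty)$ through the difference of the scores or of the Stein kernels \cite[Theorem 3.2]{ES}. For a target with density $p$, distribution function $P$ and mean $\mu$ they deduce \cite[Corollary B.1]{ES}
\begin{equation}\label{eq:ES}
\TV(X_n,X_\infty)\le\E\left[\Big|\frac{\tau_n}{\tau_\infty}-1\Big|\Big(1+|X_n-\mu|\frac{P(1-P)}{\tau_\infty p}\Big)\right]+\kappa .
\end{equation}
The functions are evaluated at $X_n$, and $\kappa$ collects boundary terms and the difference of the means.
\end{exm}

In higher dimension the available results either weaken the distance or add a hypothesis.

\begin{exm}[Gaussian target, $d\ge2$]
The discrepancy $S$ bounds the quadratic Wasserstein distance \cite{LNP}. On Wiener space it bounds the distance over convex sets, up to a power of $d$ \cite{NPY}. The HSI inequality of \cite{LNP} and Pinsker's inequality give $\TV(X,Z)\le\frac S2\sqrt{\log(1+\mathcal I/S^2)}$, which needs a finite relative Fisher information $\mathcal I$. For vectors of multiple integrals, Nourdin, Peccati and Swan \cite{NPS} obtain a total variation bound with a logarithmic loss. The loss can be removed asymptotically, for fixed dimension and chaos orders, by superconvergence \cite{HMP}.
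\end{exm}

To our knowledge no general bound $\TV(X,Z)\le C_d\,S$ was available for any $d\ge2$. The proof of \eqref{eq:ES} rests on a Stein factor, that is, a bound on the derivative of the solution of the Stein equation for bounded test functions. No such factor exists when $d\ge2$. We show that one can do without it. The results fall into two groups.
\begin{itemize}
\item \emph{Upper bounds.} For a general smooth target on $\R^d$, Theorem \ref{thm:main} gives
\[
\TV(X_n,X_\infty)\le1.15\,(\E|A|^2)^{1/2}+\sqrt{\pi/2}\;\E|b| .
\]
The matrix $A$ and the vector $b$ are linear in the differences between the coefficients of the two Stein operators. For Stein kernels on the line, $A=1-\tau_n/\tau_\infty$. For a Gaussian target and a Stein kernel, $b$ vanishes, and Theorem \ref{thm:b0} gives in every dimension
\begin{equation}\label{eq:intro}
\TV(X,Z)\le\min\Big\{\frac{4\sqrt6}{9}\,S,\ \frac S2+S^{3/2}\Big\},\qquad \Hel(X,Z)^2\le3S^2 .
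\end{equation}
With $\varepsilon=\E|\tau(X)-I|\le1$ we also have $\TV(X,Z)\le\varepsilon\log(4/\varepsilon)$.

\item \emph{Optimality.} For every $d\ge2$, Proposition \ref{prop:opt} shows that the coefficient $1/2$ cannot be lowered and that the logarithm is necessary. Thus the $L^1$ form of \eqref{eq:ES} is special to the line. It also disproves the natural guess $\TV(X,Z)\le S$. The best universal constant therefore lies in $(1,1.089)$; we do not determine it exactly.
\end{itemize}

Our main tool is an obstacle problem. Its use for dimension-free weak type estimates is due to Ouyang, Spector and Stockdale \cite{OSS}. It was adapted to Gaussian space in \cite{CCLZ,GM}. The closest work is that of Chen, Chewi, Lu and Zhang \cite{CCLZ}, who treat the second order Gaussian Riesz transform on scalar data. We need its adjoint, acting on matrix fields, and an inequality finer than weak type. That inequality involves a function of Burkholder \cite{Bur}. Its Euclidean relatives are tied to Iwaniec's conjecture, recently proved in \cite{Iw}. What removes the logarithm in \eqref{eq:intro} is the combination of this inequality with the positivity of the density. Most of our counterexamples use laminates, as in \cite{CFM}.

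Section \ref{sec:form} sets up the operators and states the inequalities that replace Stein factors. Section \ref{sec:bounds} contains the bounds, their optimality and some examples. Proofs are in Appendix \ref{app:proofs} and counterexamples in Appendix \ref{app:opt}.

\section{Stein operators, equations and solutions}\label{sec:form}

\subsection{Formalism}

Let $\gamma$ be the law of $Z$, let $\varphi$ be its density, and let $\|\cdot\|_q$ be the norm of $L^q(\gamma)$. We write $(\nabla g)_{ij}=\partial_jg_i$ and, for a matrix field, $(\dv B)_i=\sum_j\partial_jB_{ij}$.

\medskip
\noindent\textbf{Assumption A.} The target $X_\infty$ has a positive $C^1$ density $p$ on an open set $D\subset\R^d$. There is a $C^2$ diffeomorphism $\Psi:D\to\R^d$ with $\Psi(X_\infty)\sim\gamma$. We put $J=\nabla\Psi$.
\medskip

For a product of positive $C^1$ densities on intervals, with distribution functions $P_i$, one may take $\Psi_i(x)=\Phi^{-1}(P_i(x_i))$, where $\Phi$ is the standard normal distribution function. By \cite{GS}, a suitable $\Psi$ exists for every smooth positive density on a convex open set. The following operators are the multivariate form of those in \cite{ES}; see \cite{MRRS}.

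\begin{defn}[Stein operators]
Let $c$ be a $C^1$ field of invertible matrices on $D$, and put $\mathcal T_pc=\dv(cp)/p$. The corresponding Stein operator of the target is
\[
\mathcal Ag=\langle c,\nabla g\rangle+\mathcal T_pc\cdot g=\dv(p\,c^{\mathsf T}g)/p .
\]
A $D$-valued vector $X_n$ \emph{has coefficients} $(c_n,s_n)$ if $c_n$ is a random matrix and $s_n$ a random vector, both integrable on $\{X_n\in K\}$ for each compact $K\subset D$, and
\begin{equation}\label{eq:coef}
\E[\langle c_n,\nabla g(X_n)\rangle+s_n\cdot g(X_n)]=0\qquad\text{for all }g\in C_c^1(D;\R^d).
\end{equation}
\end{defn}

We do not require $X_n$ to have a density, nor $c_n$ to be symmetric, positive, or a function of $X_n$. Put $M=(Jc^{\mathsf T})^{-1}$ and define
\begin{equation}\label{eq:Ab}
A=J^{-\mathsf T}(I-c^{-1}c_n)J^{\mathsf T},\qquad
b=M^{\mathsf T}(\mathcal T_pc-s_n)+\sum_{i,j}(c-c_n)_{ij}\,\partial_jM^{\mathsf T}e_i ,
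\end{equation}
all fields being evaluated at $X_n$.

\begin{lem}[Comparison of operators]\label{lem:comp}
The vector $Y=\Psi(X_n)$ satisfies
\begin{equation}\label{eq:pert}
\E[\dv v(Y)-Y\cdot v(Y)]=\E[\langle A,\nabla v(Y)\rangle+b\cdot v(Y)]\qquad\text{for all }v\in C_c^\infty(\R^d;\R^d).
\end{equation}
\end{lem}

\begin{exm}[Gaussian target]\label{ex:gauss}
Let $X_\infty\sim\mathcal N(0,\Sigma)$, $\Psi(x)=\Sigma^{-1/2}x$ and $c=\Sigma$. A centred $X_n$ with Stein kernel $\tau_n$ has coefficients $(\tau_n(X_n),-X_n)$. Then $A=I-\Sigma^{-1/2}\tau_n(X_n)\Sigma^{-1/2}$ and $b=0$.
\end{exm}

\begin{exm}[Arbitrary target]\label{ex:arb}
The choice $c=J^{-\mathsf T}$ gives $M=I$ and $\mathcal T_pc=-\Psi$. If $X_n$ has coefficients $(c_n,-\Psi(X_n))$, then $A=I-c_nJ^{\mathsf T}$ and again $b=0$. At the other extreme, let $X_n$ have a positive $C^1$ density $p_n$ on $D$ and take $c=c_n=I$. Then $A=0$ and $b=J^{-\mathsf T}(\nabla\log p-\nabla\log p_n)$, which is the comparison of scores.
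\end{exm}

\subsection{The solutions to the Stein equation}

Let $N=-\Delta+x\cdot\nabla$ and $P_t=e^{-tN}$, and let $N^{-1}$ vanish on constants. We use the following standard facts. The operator $N$ is self-adjoint in $L^2(\gamma)$ and polynomials form a core. On its domain $\|\nabla^2u\|_2^2+\|\nabla u\|_2^2=\|Nu\|_2^2$. On polynomials $\nabla^2N=(N+2)\nabla^2$.

For bounded Borel $h$ and $t>0$, the smooth function $u_h=P_tN^{-1}h=\int_t^\infty(P_sh-\E h(Z))\dd s$ solves the Stein equation $Nu_h=P_th-\E h(Z)$. Differentiating Mehler's formula gives
\begin{equation}\label{eq:uh}
\sup|\nabla u_h|\le\sqrt{\pi/2}\,\sup|h|,\qquad \sup|\nabla^2u_h|\le C_t\sup|h| .
\end{equation}
The constant $C_t$ blows up as $t\to0$ and will only be used qualitatively. For $F\in L^2(\gamma;\R^{d\times d})$ define $\cR F\in L^2(\gamma)$ by
\[
\int h\,\cR F\dd\gamma=\int\langle F,\nabla^2N^{-1}h\rangle\dd\gamma\qquad\text{for all }h\in L^2(\gamma).
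\]
Then $\int\cR F\dd\gamma=0$ and $\|\cR F\|_2\le\|F\|_2$.

\subsection{A substitute for Stein factors}

For $\lambda>0$, $x\in\R$ and $y\ge0$, Burkholder's function is
\[
U_\lambda(x,y)=\lambda^2-2\lambda y-\big[(\lambda-y)_+^2-x^2\big]_+
=\begin{cases}x^2-y^2&\text{if }|x|+y\le\lambda,\\ \lambda^2-2\lambda y&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:burk}
For all $F\in L^2(\gamma;\R^{d\times d})$, $\lambda>0$ and $s\in\R$,
\begin{equation}\label{eq:burk}
\int U_\lambda(\cR F-s,|F|)\dd\gamma\le s^2 .
\end{equation}
\end{prop}

Applied to the law of $Y$, this gives the estimates from which all our multivariate bounds follow.

\begin{prop}\label{prop:key}
Let $(Y,A,b)$ satisfy \eqref{eq:pert} with $\E|A|+\E|b|<\infty$. Fix $t>0$ and let $f$ be the density with respect to $\gamma$ of $Y_t=e^{-t}Y+\sqrt{1-e^{-2t}}Z$, with $Z$ independent of $Y$. Then $f-1=\xi+r$, where $\xi,r\in L^1(\gamma)$ have mean zero and $\|r\|_1\le\sqrt{\pi/2}\,\E|b|$. Moreover, for all $\lambda,K>0$ and $s\in\R$,
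\begin{align}
\int\min\{\xi^2,\lambda^2\}\dd\gamma&\le2\lambda\,\E|A|,\label{eq:key1}\\
\int\min\big\{\xi^2,\ \lambda^2(1-f/K)-s^2+2s\xi\big\}\dd\gamma&\le K\,\E|A|^2 .\label{eq:key2}
\end{align}
\end{prop}

\section{Bounds on total variation and comparison of operators}\label{sec:bounds}

Let Assumption A hold, let $X_n$ have coefficients $(c_n,s_n)$, and let $A,b$ be given by \eqref{eq:Ab}. Put
\[
S=(\E|A|^2)^{1/2},\qquad\varepsilon=\E|A|,\qquad\delta=\sqrt{\pi/8}\;\E|b| .
\]

\begin{thm}[General comparison]\label{thm:main}
For every $d\ge1$ and $m>1$,
\begin{equation}\label{eq:main}
\TV(X_n,X_\infty)\le\frac S2\sqrt{\frac m{m-1}}+m\Big(\frac{S^2}4+\delta\Big).
\end{equation}
In particular $\TV(X_n,X_\infty)\le1.15\,S+2\delta$. If $0<\varepsilon\le1$, then also
\begin{equation}\label{eq:L1}
\TV(X_n,X_\infty)\le\varepsilon\log(4/\varepsilon)+\delta .
\end{equation}
\end{thm}

When $A=0$, letting $m\to1$ gives $\TV\le\delta$. This recovers the constant $\frac12\sqrt{\pi/2}$ of the Gaussian score bound in \cite{ES}. When $b=0$, as in Example \ref{ex:gauss} and the first part of Example \ref{ex:arb}, more can be said.

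\begin{thm}[Stein kernels]\label{thm:b0}
If $b=0$ then, for every $d\ge1$,
\[
\TV(X_n,X_\infty)\le\min\Big\{\frac{4\sqrt6}9\,S,\ \frac S2+S^{3/2}\Big\}
\qquad\text{and}\qquad\Hel(X_n,X_\infty)^2\le3S^2 .
\]
Moreover $\TV(X_n,X_\infty)\le1-(1-S^2)^2$ if $1/2\le S^2\le1$. The two laws are not mutually singular if $S<1$.
\end{thm}

The vector $(0,Z_2,\dots,Z_d)$ has kernel $\diag(0,1,\dots,1)$, so that $S=1$, $\TV=1$ and $\Hel^2=2$ for the target $Z$. Hence the threshold $S<1$ is sharp, and the constant $3$ cannot be lowered below $2$. The next result tests the other features of the two theorems.

\begin{prop}[Optimality]\label{prop:opt}
Let $d\ge2$. There are centred vectors $X$, with smooth positive densities and symmetric positive definite Stein kernels $\tau$, such that respectively:
\begin{enumerate}
\item[(i)] $S$ is arbitrarily small and $\TV(X,Z)/S$ is arbitrarily close to $1/2$;
\item[(ii)] $\TV(X,Z)>S$;
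\item[(iii)] for any given $k\ge1$, $\E|\tau(X)-I|\le2^{-k}$ and $\TV(X,Z)\ge k2^{-k}/20$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(iv)] there are product targets with diagonal Stein kernel $\tau_\infty$, and vectors $X_n$ with a (non-symmetric) Stein kernel $\tau_n$, such that $\TV(X_n,X_\infty)\ge1/10$ while $\E|(\tau_\infty^{-1/2}\tau_n\tau_\infty^{-1/2})(X_n)-I|^2$ is arbitrarily small.
\end{enumerate}
\end{prop}

Part (iv) shows that for general targets one cannot replace \eqref{eq:Ab} by the obvious matrix version of the ratio $\tau_n/\tau_\infty$.

\begin{rmk}[The line]\label{rmk:line}
For $d=1$, neither (ii), (iii) nor (iv) can occur. Let $p$ be continuous and positive on an interval $D$, with mean $\mu$. Let $X_n$ take values in $D$ and have coefficients $(\tau_n(X_n),\mu-X_n)$. Then the last factor in \eqref{eq:ES} and the term $\kappa$ may be dropped:
\[
\TV(X_n,X_\infty)\le\E\big|\tau_n(X_n)/\tau_\infty(X_n)-1\big| .
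\]
Equality holds for every mixture of the target with a point mass at $\mu$. A short proof is in Appendix \ref{app:proofs}. We claim no novelty for the Stein factor it uses; see \cite{RS} for sharp univariate bounds of this kind.
\end{rmk}

\begin{exm}[Wiener space]
Let $X=(X_1,\dots,X_d)$ have centred components in the Malliavin space $\mathbb D^{1,2}$. With the notation of \cite{NP}, put $\Gamma_{ij}=\langle DX_j,-DL^{-1}X_i\rangle$. Integration by parts shows that $X$ has coefficients $(\Gamma,-X)$, so
\[
\TV(X,Z)\le1.089\,(\E|\Gamma-I|^2)^{1/2}.
\]
Suppose that each $X_i$ lies in a Wiener chaos and that $X$ has covariance $I$. Then $\E|\Gamma-I|^2\le\E|X|^4-\E|Z|^4$ by \cite[proof of Theorem 4.3]{NR}. Hence, whatever the dimension and the orders,
\[
\TV(X,Z)\le1.089\sqrt{\E|X|^4-\E|Z|^4},\qquad\Hel(X,Z)^2\le3\,(\E|X|^4-\E|Z|^4).
\]
\end{exm}

\begin{exm}[Normalized sums]
Let $W_1,W_2,\dots$ be i.i.d., centred, with covariance $I$ and a Stein kernel $\tau$ of discrepancy $S_1<\infty$. Then $\E\tau(W_1)=I$, and $X_n=n^{-1/2}\sum_{i\le n}W_i$ has coefficients $(n^{-1}\sum_{i\le n}\tau(W_i),-X_n)$. Thus $\TV(X_n,Z)\le1.089\,S_1/\sqrt n$. If $W_1$ has a density and Poincar\'e constant $C_P$, one may take $S_1^2\le(C_P-1)d$ by \cite{CFP}.
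\end{exm}

\section*{Appendix}
\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Put $w=J^{-1}(v\circ\Psi)$. For $\theta\in C_c^\infty(\R^d)$,
\[
\int(\theta\circ\Psi)\dv(pw)\dd x=-\int\nabla\theta\cdot v\dd\gamma=\int\theta\,(\dv v-y\cdot v)\dd\gamma .
\]
Hence $g=c^{-\mathsf T}w=M(v\circ\Psi)$, which belongs to $C_c^1(D;\R^d)$, satisfies $\mathcal Ag=(\dv v-y\cdot v)\circ\Psi$. Subtracting \eqref{eq:coef}, the left side of \eqref{eq:pert} equals
\[
\E[\langle c-c_n,\nabla g\rangle+(\mathcal T_pc-s_n)\cdot g].
\]
Now insert $\partial_jg_i=\sum_k\partial_jM_{ik}\,v_k(\Psi)+(M\,\nabla v(\Psi)\,J)_{ij}$ and note that $M^{\mathsf T}(c-c_n)J^{\mathsf T}=A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:burk}]
\emph{Step 1: the obstacle problem.} Let $N$ act entrywise on matrix fields. The functional
\[
G\mapsto\int\langle F-G,(N+2)^{-1}(F-G)\rangle\dd\gamma
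\]
is convex and continuous. It therefore has a minimizer $G$ on the closed, bounded, convex subset $\{|G|\le\lambda\}$ of $L^2(\gamma;\R^{d\times d})$. Put $V=(N+2)^{-1}(F-G)$, which lies in the domain of $N$, and put $\Omega=\{V\ne0\}$. Minimality gives $\int\langle V,G'-G\rangle\dd\gamma\le0$ whenever $|G'|\le\lambda$. Taking $G'=\lambda V/|V|$ on $\Omega$ shows that
\[
G=\lambda V/|V|\quad\text{a.e. on }\Omega .
\]

\emph{Step 2: the size of $\Omega$.} For $\eta>0$ let $V_\eta=V/\sqrt{|V|^2+\eta^2}$. This is the gradient of a convex function, with bounded Hessian, evaluated at $V$. So
\[
\int\langle F-G,V_\eta\rangle\dd\gamma=\int\Big(\sum_j\langle\partial_jV,\partial_jV_\eta\rangle+2\langle V,V_\eta\rangle\Big)\dd\gamma\ge0 .
\]
Letting $\eta\to0$ gives
\begin{equation}\label{eq:kato}
\lambda\gamma(\Omega)\le\int_\Omega|F|\dd\gamma .
\end{equation}

\emph{Step 3: locality.} We claim that
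\begin{equation}\label{eq:local}
\cR(N+2)V=\sum_{i,j}(x_i-\partial_i)(x_j-\partial_j)V_{ij}\quad\text{a.e.}
\end{equation}
For polynomial $V$ this follows by pairing with a polynomial $h$ and using $(N+2)\nabla^2N^{-1}h=\nabla^2h$. In general, approximate $V$ by polynomials in the graph norm of $N$. This convergence also holds in $W^{2,2}_{\rm loc}$, so both sides of \eqref{eq:local} converge in $L^2_{\rm loc}$.

The first and second derivatives of a $W^{2,2}_{\rm loc}$ function vanish a.e.\ on its zero set. Hence both $(N+2)V$ and $\cR(N+2)V$ vanish a.e.\ on $\Omega^c$. That is, $F=G$ and $\cR F=\cR G$ a.e.\ on $\Omega^c$. Since $\cR G$ has mean zero and $\cR$ is a contraction,
\begin{equation}\label{eq:L2}
\int_{\Omega^c}(\cR F-s)^2\dd\gamma\le s^2+\|G\|_2^2=s^2+\int_{\Omega^c}|F|^2\dd\gamma+\lambda^2\gamma(\Omega).
\end{equation}

\emph{Step 4: conclusion.} By definition $U_\lambda(x,y)\le\lambda^2-2\lambda y$ everywhere, and $U_\lambda(x,y)\le x^2-y^2$ when $y\le\lambda$. Use the first bound on $\Omega$. Use the second on $\Omega^c$, where $|F|=|G|\le\lambda$. By \eqref{eq:L2} and \eqref{eq:kato},
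\[
\int U_\lambda(\cR F-s,|F|)\dd\gamma\le s^2+2\lambda^2\gamma(\Omega)-2\lambda\int_\Omega|F|\dd\gamma\le s^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\emph{Step 1: test functions.} Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near $0$. Apply \eqref{eq:pert} to $v(y)=\chi(y/R)\,y/\sqrt{1+|y|^2}$ and let $R\to\infty$. Fatou's lemma gives $\E|Y|<\infty$. By the same cutoff and dominated convergence, \eqref{eq:pert} extends to all smooth $v$ that are bounded and have bounded gradient. By \eqref{eq:uh} we may take $v=\nabla u_h$. For bounded $h$ this gives
\begin{equation}\label{eq:repr}
\int h\,(f-1)\dd\gamma=\E Nu_h(Y)=-\E\langle A,\nabla^2u_h(Y)\rangle-\E[b\cdot\nabla u_h(Y)] .
\end{equation}

\emph{Step 2: the decomposition.} Let $\kappa(y,\cdot)>0$ be the density of $e^{-t}y+\sqrt{1-e^{-2t}}Z$ with respect to $\gamma$. The map $y\mapsto\kappa(y,\cdot)$ is continuous into $L^2(\gamma)$, and $f=\E\kappa(Y,\cdot)>0$. Put $F=-e^{-2t}\,\E[A\,\kappa(Y,\cdot)]$. Cauchy--Schwarz gives $|F|^2\le f\,\E[|A|^2\kappa(Y,\cdot)]$. Therefore
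\begin{equation}\label{eq:Fnorm}
\|F\|_1\le\E|A|,\qquad\int|F|^2/f\dd\gamma\le\E|A|^2 .
\end{equation}
Define $F_k$ in the same way from $A_k=A\,\mathbf 1\{|A|+|Y|\le k\}$. Then $F_k\in L^2(\gamma)$ and $F_k\to F$ in $L^1(\gamma)$. The identity $\nabla^2u_h=e^{-2t}P_t\nabla^2N^{-1}h$ holds everywhere, since both sides are continuous. Hence
\[
\int h\,\cR F_k\dd\gamma=-\E\langle A_k,\nabla^2u_h(Y)\rangle .
\]
By \eqref{eq:uh}, $\|\cR F_k-\cR F_l\|_1\le C_t\,\E|A_k-A_l|$. So $\cR F_k$ converges in $L^1(\gamma)$ to a function $\xi$ of mean zero. By \eqref{eq:repr}, the function $r=f-1-\xi$ satisfies $\int hr\dd\gamma=-\E[b\cdot\nabla u_h(Y)]$. The bound on $\|r\|_1$ now follows from \eqref{eq:uh}.

The function $U_\lambda(x,y)+2\lambda y$ is bounded and continuous. So \eqref{eq:burk} passes to the limit:
\begin{equation}\label{eq:burk2}
\int U_\lambda(\xi-s,|F|)\dd\gamma\le s^2 .
\end{equation}

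\emph{Step 3: two pointwise inequalities.} First, $U_\lambda(x,y)\ge\min\{x^2,\lambda^2\}-2\lambda y$. With \eqref{eq:Fnorm} and \eqref{eq:burk2} for $s=0$, this gives \eqref{eq:key1}.

Second, for every $f>0$,
\begin{equation}\label{eq:point}
U_\lambda(x,y)+Ky^2/f\ge\min\{x^2,\ \lambda^2(1-f/K)\}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $|x|+y>\lambda$, minimizing $\lambda^2-2\lambda y+Ky^2/f$ over $y$ gives $\lambda^2(1-f/K)$.
\item If $|x|+y\le\lambda$ and $f\le K$, the left side is at least $x^2$.
\item If $|x|+y\le\lambda$ and $f>K$, it is at least $\lambda^2(K/f-1)$, which is at least $\lambda^2(1-f/K)$.
\end{itemize}
Apply \eqref{eq:point} with $x=\xi-s$ and $y=|F|$, add $2s\xi-s^2$ to both sides, and integrate. By \eqref{eq:Fnorm} and \eqref{eq:burk2}, this gives \eqref{eq:key2}.
\end{proof}

Both distances are invariant under $\Psi$ and lower semicontinuous for weak convergence. In the next two proofs it is therefore enough to bound the distances between $Y_t$ and $Z$, uniformly in $t>0$. We may assume that the right-hand sides are finite. Write
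\[
T=\TV(Y_t,Z)=\tfrac12\|f-1\|_1=\|(1-f)_+\|_1,
\]
and note that $\|r_+\|_1=\|r_-\|_1\le\delta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\beta>0$, apply \eqref{eq:key2} with
\[
2s=(2m-1)\beta,\qquad K=\frac{m\beta}2+\frac m{m-1},\qquad\lambda^2=2(m-1)\beta K .
\]
Since $\xi=f-1-r$, the second entry of the minimum equals $\beta(1+f)-\beta^2/4-(2m-1)\beta r$. The first entry satisfies $\xi^2\ge\beta|f-1|-\beta|r|-\beta^2/4$. Because $1+f\ge|f-1|$, both entries are at least
\[
\beta|f-1|-\beta^2/4-\beta\big((2m-1)r_++r_-\big).
\]
Integrating gives $2\beta T-\beta^2/4-2m\beta\delta\le KS^2$, that is,
\[
T\le\frac\beta8+\frac{mS^2}{2(m-1)\beta}+m\Big(\frac{S^2}4+\delta\Big).
\]
Minimizing over $\beta$ yields \eqref{eq:main}. Taking $m=2$ gives $T-2\delta\le\min\{1,S/\sqrt2+S^2/2\}$. This is at most $1.15\,S$, as one sees by treating $S\le7/8$ and $S\ge7/8$ separately.

We turn to \eqref{eq:L1}. For $0<a\le1$, direct integration in the three ranges $|x|\le a$, $a\le|x|\le1$ and $|x|\ge1$ shows that
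\[
2\min\{|x|,1\}\le a+\min\{x^2,1\}+\int_a^1\min\{x^2,\lambda^2\}\,\lambda^{-2}\dd\lambda .
\]
If $\varepsilon\le1/2$, take $a=2\varepsilon$. Then \eqref{eq:key1} gives
\[
\int\min\{|\xi|,1\}\dd\gamma\le2\varepsilon+\varepsilon\log\frac1{2\varepsilon}\le\varepsilon\log\frac4\varepsilon .
\]
It remains to note that $(1-f)_+\le\min\{|\xi|,1\}+r_-$. If $1/2\le\varepsilon\le1$, the right side of \eqref{eq:L1} exceeds $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b0}]
Here $r=0$ and $\xi=f-1$. For $R>1$, taking $\lambda=K=2R$ and $s=2R-1$ in \eqref{eq:key2} gives
\begin{equation}\label{eq:R}
\int\min\{(f-1)^2,\ 1+2(R-1)f\}\dd\gamma\le2RS^2 .
\end{equation}
The case $R=3/2$ is the Hellinger bound, because $(\sqrt f-1)^2\le\min\{(f-1)^2,1+f\}$.

For the total variation bounds we may assume $0<S<1$. Adding $(R-1)^2-2(R-1)(f-1)$ to the integrand in \eqref{eq:R} gives
\[
\int\min\{(f-R)^2,R^2\}\dd\gamma\le(R-1)^2+2RS^2 .
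\]
If $R\ge2$, the integrand is at least $R^2(1-f)_+$. So for $S^2\ge1/2$ the choice $R=1/(1-S^2)$ yields
\[
T\le2S^2-S^4=1-(1-S^2)^2 .
\]
The maximum of $2S-S^3$ over $S>0$ is $4\sqrt6/9$. For $S^2\le1/2$, inequality \eqref{eq:main} with $m=2$ gives $T\le3S/(2\sqrt2)\le3/4$, and $3/(2\sqrt2)<4\sqrt6/9$. This proves the linear bound and the non-singularity.

Finally, \eqref{eq:main} with $m=1+S^{-1/2}$ gives
\[
T\le\frac S2\sqrt{1+\sqrt S}+\frac{S^2+S^{3/2}}4\le\frac S2+S^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Remark \ref{rmk:line}]
Put $q(x)=\tau_\infty(x)p(x)=\E[(X_\infty-\mu)\mathbf 1\{X_\infty>x\}]$. For continuous $h:D\to[0,1]$, let $g(x)=q(x)^{-1}\int_{y\le x}(h-\E h(X_\infty))p\dd y$. Then $|g|\le\min\{P,1-P\}/q$, so $|(x-\mu)g|\le1$. Moreover
\[
\tau_\infty g'(x)=h(x)-\E h(X_\infty)+(x-\mu)g(x)=h(x)-\int h\,k_x\,p\dd y .
\]
Here $k_x(y)=\E(X_\infty-x)_+/q(x)$ for $y\le x$, and $k_x(y)=\E(x-X_\infty)_+/q(x)$ for $y>x$. The case $h=1$ shows that $k_xp$ is a probability density. Hence $|\tau_\infty g'|\le1$.

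Let $\chi_j=\chi(j^{-1}\log q)$, with $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Then $\chi_j$ has compact support in $D$ and $|\tau_\infty\chi_j'g|\le C/j$. Assume $\E|\tau_n/\tau_\infty|(X_n)<\infty$. Applying \eqref{eq:coef} to $\chi_jg$ and letting $j\to\infty$ gives
\[
\E h(X_n)-\E h(X_\infty)=\E[(\tau_\infty-\tau_n)g'(X_n)],
\]
which proves the bound. A mixture of the target with the point mass at $\mu$ has kernel $\tau_\infty\mathbf 1\{x\ne\mu\}$, and both sides then equal the weight of the atom.
\end{proof}

\section{Counterexamples}\label{app:opt}

We prove Proposition \ref{prop:opt} for $d=2$. Appending independent standard normal coordinates covers $d>2$.

Let $p_0$ be the density of $\mathcal N(0,\Sigma)$, where $\Sigma=\diag(\sigma^2,1)$. Let $\mathcal C$ be the open cone of pairs $(\rho,B)$ with $\rho>0$ and $B$ symmetric positive definite. Call a smooth map $(\rho,B):\R^2\to\mathcal C$ \emph{admissible} if it equals $(1,\Sigma)$ outside a compact set and
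\[
\int\rho p_0\dd x=1,\qquad\dv(Bp_0)=-x\rho p_0 .
\]
In that case $\rho p_0$ is a centred probability density with Stein kernel $\tau=B/\rho$.

Write $(\rho;B_1,B_2)$ for the point $(\rho,\diag(B_1,B_2))$ of $\mathcal C$. A \emph{split} of a finitely supported probability measure replaces an atom $z=(1-\theta)z'+\theta z''$ by $z'$ and $z''$, with relative weights $1-\theta$ and $\theta$. We require that $z'$ and $z''$ have the same $B_1$ or the same $B_2$.

\begin{lem}\label{lem:lam}
Let $\pi$ be obtained from the point mass at $(1;\sigma^2,1)$ by finitely many splits. Then there are admissible $(\rho_k,B_k)$, with values in one compact subset of $\mathcal C$, such that the law of $(x,\rho_k(x),B_k(x))$ under $p_0$ converges weakly to $p_0\otimes\pi$.
\end{lem}

\begin{proof}
We use induction on the number of splits, starting from the constant pair. Suppose that $(\rho_k,B_k)$ realizes $\pi$ and that the atom $z$ is split. Say $z''-z'=(\alpha;0,\beta)$; the other case follows by exchanging the coordinates. For $\chi\in C_c^\infty(\R^2)$ define $(\rho',B')$ by
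\begin{align*}
\rho'p_0&=\alpha\,\partial_1^2\chi,\\
B'p_0&=\beta\begin{pmatrix}\partial_2^2\chi&-\partial_1\partial_2\chi\\-\partial_1\partial_2\chi&\partial_1^2\chi\end{pmatrix}
+\alpha\Big[(x\cdot\nabla\chi+2\chi)\,e_1e_1^{\mathsf T}-(xe_1^{\mathsf T}+e_1x^{\mathsf T})\,\partial_1\chi\Big].
\end{align*}
Direct differentiation gives $\dv(B'p_0)=-x\rho'p_0$, and clearly $\int\rho'p_0\dd x=0$.

Let $w$ be smooth and $1$-periodic, with mean zero and values in $[-\theta,1-\theta]$. Let $W$ be periodic with $W''=w$. Put $\zeta(x)=\zeta_1(x)\zeta_2(\rho_k(x),B_k(x))$, where $\zeta_1,\zeta_2$ are smooth and compactly supported with values in $[0,1]$. We take $\zeta_2(z)=1$, with the support of $\zeta_2$ so small that it misses the other atoms and that $\operatorname{supp}\zeta_2+[z'-z,z''-z]\subset\mathcal C$. The choice $\chi=j^{-2}p_0\,\zeta\,W(jx_1)$ gives, uniformly in $x$,
\[
(\rho',B')=\zeta(x)\,w(jx_1)\,(z''-z')+O(1/j).
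\]
So for large $j$ the pair $(\rho_k+\rho',B_k+B')$ is admissible. Its values lie in a compact subset of $\mathcal C$ that does not depend on $k$, $\zeta_1$ or $w$.

As $j\to\infty$, the variable $jx_1\bmod1$ becomes uniform and independent of $x$. Next let $k\to\infty$ and then $\zeta_1\uparrow1$. Finally let $w$ tend to the step function equal to $1-\theta$ on a fraction $\theta$ of the period and to $-\theta$ elsewhere. A diagonal sequence realizes the split measure.
\end{proof}

Let $X^{(k)}$ have density $\rho_kp_0$ and kernel $\tau_k=B_k/\rho_k$. The lemma gives, for $q=1,2$,
\begin{equation}\label{eq:lim}
\E|\tau_k(X^{(k)})-I|^q\to\int\frac{|B-\rho I|^q}{\rho^{q-1}}\dd\pi,\qquad
1-\TV(X^{(k)},Z)\to\iint\min\{\rho p_0,\varphi\}\dd x\dd\pi .
\end{equation}
When $\sigma=1$, the total variation distance tends to $\frac12\int|\rho-1|\dd\pi$.

\begin{proof}[Proof of Proposition \ref{prop:opt}]
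(i) Take $\sigma=1$ and split $(1;1,1)$ equally into $(1\pm a;1,1\pm a)$. The limits \eqref{eq:lim} are $S^2=a^2/(1-a^2)$ and $\TV=a/2$. Let $a\to0$.

\medskip
(ii) Let $0<\eta<\sigma^2<1$ and $0<a<1$. Split $(1;\sigma^2,1)$ into $(1;1,1)$ and $(1;\eta,1)$. Split the latter into $(a;\eta,a)$ and $(1/a;\eta,1/a)$, with relative weights $1/(1+a)$ and $a/(1+a)$. As $\eta\to0$ and then $a\to0$, the limits \eqref{eq:lim} tend to
\[
S^2=1-\sigma^2,\qquad\TV=1-\sigma^2\int\min\{p_0,\varphi\}\dd x .
\]
For small $\sigma$ the integral is below $1/2$. Then $\TV>1-\sigma^2/2>S$.

\medskip
(iii) Take $\sigma=1$ and $a=2^{-k-1}$, and keep $\rho=B_2$ throughout. Then $|B-\rho I|=|B_1-B_2|$; call this the gap. First split $(1;1,1)$ equally into $(1;1\pm a,1)$. Now repeat the following step $k$ times on all atoms with gap $y>0$: move whichever of $B_1,B_2$ is closer to $1$ by $\pm y$, with equal weights.

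By induction, $1$ lies between $B_1$ and $B_2$ at each such atom. One outcome of the step has $B_1=B_2$, at distance at least $y/2$ from $1$. The other has gap $2y$, with $1$ still between the coordinates. All coordinates stay in $[1/2,3/2]$. At step $i=0,\dots,k-1$ the gap is $2^ia$, and mass $2^{-i-1}$ reaches the diagonal. Hence
\[
\int|B-\rho I|\dd\pi=2^{-k}\,2^ka=a,\qquad
\frac12\int|\rho-1|\dd\pi\ge\frac12\sum_{i=0}^{k-1}2^{-i-1}\,2^{i-1}a=\frac{k2^{-k}}{16}.
\]
The claim follows from \eqref{eq:lim}.

\medskip
(iv) In this part $\varphi$ is the univariate normal density, evaluated at $x_2$. For $0<\alpha<1$ let $p(x_1)\propto(1-x_1^2)^{\alpha-1}$ on $(-1,1)$. Its Stein kernel is $\tau=(1-x_1^2)/(2\alpha)$, and $q=\tau p$ satisfies $q'=-x_1p$ and $q\le1$. The target has density $p\varphi$ and kernel $\tau_\infty=\diag(\tau,1)$.

Put $\eta=\frac12\sin x_2$ and $\zeta=\varphi^{-1}\int_{x_2}^\infty\eta\varphi$. The function $\zeta$ is bounded because $\eta$ is bounded and odd. On the strip $|x_1|<1$ define
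\[
m_0=p\varphi\,(1+x_1\eta),\quad B^0=\begin{pmatrix}\tau m_0&q\varphi\zeta\\ q\varphi\eta'&m_0\end{pmatrix},\qquad
m_1=\frac\varphi2,\quad B^1=m_1\diag(\alpha\tau,1).
\]
Then $\dv B^i=-xm_i$, and the first columns vanish at $x_1=\pm1$. So for $0<a\le1/2$, the density $p_n=(1-a)m_0+am_1$ has Stein kernel $\tau_n=((1-a)B^0+aB^1)/p_n$.

Let $Q=\tau_\infty^{-1/2}\tau_n\tau_\infty^{-1/2}$. We have $Q_{22}=1$ and $|Q_{11}-1|\le am_1/p_n$, so $\E(Q_{11}-1)^2\le a$. Since $p_n\ge\varphi\,(p+a)/4$,
\[
\E[Q_{12}^2+Q_{21}^2]\le C\int_{-1}^1\frac{qp}{p+a}\dd x_1 .
\]
As $\alpha\to0$ we have $p\to0$ pointwise, so this integral tends to $0$ by dominated convergence. On the other hand $\int x_1^2p\dd x_1=1/(2\alpha+1)$. The test function $x_1\sin x_2$ therefore gives
\[
\TV(X_n,X_\infty)\ge\frac{(1-a)(1-e^{-2})}{8(2\alpha+1)} .
\]
This exceeds $1/10$ when $a$ and $\alpha$ are small. It remains to choose first $a$ and then $\alpha$ small.
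\end{proof}

\end{document}
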